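# Solitons in Non-linear Topological Systems: Complete Invariants, Mirror Obstructions and Berry Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modes around stable solitons of the NLS/GP equation with point group $P$ have been labelled by a $K$-theory class and an element of $H^2(BP;\mathbb Z)$. We determine which of the cohomological labels occur and prove that, together with the linear phase, they are complete. In dimension $d\ge2$, for focusing non-linearities of any strength and with or without a boundary, the space of drift stable $P$-symmetric solitons modulo phase is weakly homotopy equivalent to $\mathrm{Gap}\times H^2(B(P/P_r);\mathbb Z)\times\mathbb{CP}^\infty$. Here $\mathrm{Gap}$ is the space of gapped linear systems and $P_r$ is generated by the reflections in $P$. We also treat gap solitons and excited solitons that obey the analogous index and slope conditions. For abelian $P$ without reflections, their classes are exactly the triples formed by a linear phase, a character and a representation of $P$.

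## I. Introduction

Photonic lattices, polariton fluids and Bose–Einstein condensates can combine a topological band structure with a self-interaction, and solitons have been observed inside topological band gaps [1]. A standard model is the non-linear Schrödinger/Gross–Pitaevskii (NLS/GP) equation

$$i\partial_z\Psi=[H-f(x,|\Psi|^2)]\Psi,\qquad H=-(\nabla-iA)^2+V,\tag{1}$$

on $\mathbb R^d$, with $A$ and $V$ periodic. A soliton is a localized solution $\Psi=e^{-i\lambda z}\Phi(x)$. When can two solitons be deformed into one another without closing the gap of $H$ or losing stability?

Sheinbaum [2] approached this question through the modes around the soliton. Assuming that the soliton potential is small compared with the gap, he assigned to a drift stable soliton with point group $P$ a class in

$$\bar K_P^{0,\tau}(\mathbb T^d)\oplus H^2(BP;\mathbb Z).\tag{2}$$

The first summand records the bands of $H$, and the second the negative direction of the linearization. For oscillatory stable gap solitons he replaced the second summand by a representation ring. Other work uses symmetry eigenvalues of lattice breathers [3], local $K$-theory markers [4], non-linear Berry phases and Chern numbers [5], and invariants of soliton pumps [6]. To our knowledge, it has not been decided which classes in (2) are carried by solitons of (1), nor whether equal invariants imply that a deformation exists.

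To state our answers we recall some topology. The group $H^2(BP;\mathbb Z)$ is the group of characters $\chi:P\to U(1)$. A *weak homotopy equivalence*, written $\simeq$, is a map that is bijective on the set $\pi_0$ of path components and on all homotopy groups. It therefore classifies continuous families as well as single objects.

Let $P_r\subset P$ be generated by the reflections in hyperplanes. Theorem 2 states that for $d\geq2$

$$\{\text{drift stable solitons}\}/U(1)\ \simeq\ \mathrm{Gap}\times H^2(B(P/P_r);\mathbb Z)\times\mathbb{CP}^\infty .\tag{3}$$

No smallness is assumed. We keep the whole space $\mathrm{Gap}$ of gapped linear systems, whose path components determine the $K$-theory class [7]. Thus the linear phase and the character are complete invariants, and a character occurs exactly when it is trivial on reflections. In particular, the mirror $\mathbb Z_2$ classes tabulated in [2] never occur. Theorem 3 gives a complete classification for a larger class of solitons, in arbitrary gaps, which covers every planar crystal without mirrors.

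For arbitrary Hermitian operators, those with a simple ground state can be retracted onto a projective space by moving eigenvalues [8]. That argument is unavailable here, since $H$ must remain local, periodic and gapped. The closest result we know for Schrödinger operators is the path-connectedness of binding potentials [9].

Our method is to move the soliton into a very small ball, where the coefficients can be changed freely. It borrows three ideas. Small holes barely affect a spectrum [10]. The magnetic energy is affine in $(A,V+|A|^2)$, as in current density functional theory [11]. Indefinite forms can be reduced by maximizing over a negative subspace [12].

## II. Linearization and index conditions

Throughout, $d\ge2$. Let $\Gamma$ be a crystallographic group and $P\subset O(d)$ the stabilizer of the origin. A *medium* consists of $\Gamma$-invariant $A\in C^1_b$ and $V\in C_b$, and real numbers $E,\lambda\notin\operatorname{spec}H$. The number $E$ marks the topological gap, and $\lambda$ may lie in the same gap. We write $\mathcal G$ for the space of media, with the norm topology, and $\mathrm{Gap}$ for the space of triples $(A,V,E)$.

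For a system with a boundary, $\Gamma$ is the subgroup of the bulk group preserving a coordinate $x_\perp$, and it contains a lattice of rank $d-1$. The pair $(A,V)$ vanishes for $x_\perp\le-1$ and tends to a periodic bulk pair as $x_\perp\to+\infty$. Now $E$ need only avoid the bulk spectrum. We shall modify $H$ only near the orbit of the origin, so this condition is never affected and the same proofs apply.

The non-linearity $f(x,s)$ is real, $P$-invariant in $x$, and focusing: $\partial_sf\ge0$ for $s>0$. As in [2], it need not be periodic. We require $f$ and $s\partial_sf$ to be continuous maps from $s\in[0,\infty)$ to $C_b(\mathbb R^d)$ that vanish at $s=0$. The topology is uniform convergence of both for bounded $s$. This class includes power and saturable non-linearities.

Fix $r>d$. A *soliton* consists of a medium, a non-linearity and a non-zero $\Phi\in X=W^{2,2}\cap W^{2,r}$ such that

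$$(H-\lambda)\Phi=f(x,|\Phi|^2)\Phi,\qquad \Phi(\gamma^{-1}x)=\chi(\gamma)\Phi(x)\quad(\gamma\in P)$$

for some character $\chi$. We use standard elliptic estimates freely. We also use unique continuation: a solution of $|\Delta u|\le C(|u|+|\nabla u|)$ on a connected open set is zero if it vanishes on a set of positive measure [13].

The modes around $\Phi$ obey $i\partial_zu=Lu$, where

$$L=T-M_Q,\qquad T=H-\lambda-W,\qquad M_Qu=Q\,\frac{\Phi\operatorname{Re}(\bar\Phi u)}{|\Phi|^2},\tag{4}$$

with $W=f(x,|\Phi|^2)$ and $Q=2|\Phi|^2\partial_sf(x,|\Phi|^2)$. The operator $L$ is self-adjoint for $\langle u,v\rangle=\operatorname{Re}\int\bar uv$. For real $H$ and $\Phi$ it is the usual $L_+\oplus L_-$. Since $W$ and $Q$ vanish at infinity, $L$ has the essential spectrum of $H-\lambda$ at any amplitude.

### A. Regular solitons

In a finite gap $L$ has infinitely many negative directions, so we count them relative to $H-\lambda$, as in [14]. Let $M\ge0$ be a real-linear multiplication operator vanishing at infinity. Its *crossing values*

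$$0<t_1(M)\le t_2(M)\le\cdots\le\infty$$

are the $t>0$ for which $H-\lambda-tM$ has a kernel, repeated according to real dimension. We set $t_0=0$.

Let $\mathsf H$ and $\mathsf M$ represent the forms of $H-\lambda$ and $M$ on $H^1$. The $1/t_j$ are the positive eigenvalues of the compact operator $\mathsf M^{1/2}\mathsf H^{-1}\mathsf M^{1/2}$, so they depend continuously on these forms. The $t_j$ do not increase when $M$ increases. Indeed, $\mathsf M'\le\mathsf M$ gives $\mathsf M'^{1/2}=R\,\mathsf M^{1/2}$ with $\|R\|\le1$, and the min–max principle applies.

A *potential* is a continuous $P$-invariant $W\ge0$ vanishing at infinity. It defines a finite-dimensional complex representation of $P$,

$$\rho(W)=\bigoplus_{0<t<1}\ker(H-\lambda-tW),\qquad m=\dim_{\mathbb C}\rho(W).\tag{5}$$

Its isomorphism class is locally constant wherever $m$ is. We call a soliton *regular* if

$$t_{2m+1}(W+M_Q)<1<t_{2m+3}(W+M_Q),\tag{6}$$

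$$\langle L^{-1}\Phi,\Phi\rangle<0 .\tag{7}$$

Since $L(i\Phi)=0$, condition (6) says that $\ker L=\mathbb R\,i\Phi$ and that $L$ has one more negative direction than $T$. Since $L\partial_\lambda\Phi=\Phi$, condition (7) is the Vakhitov–Kolokolov condition $d\|\Phi\|^2/d\lambda<0$. Both are open conditions on solitons, and $\chi$ and $\rho$ are locally constant on regular solitons.

If $\lambda<\inf\operatorname{spec}H$, the number of crossing values below $1$ is the ordinary Morse index. The regular solitons with such $\lambda$ and with $\rho=0$ are therefore the non-degenerate solitons with $n_-(L)=1$ and negative slope. These are the stability conditions of [2, 15], and we call such solitons *drift stable*.

In the next lemma $T\Phi=0$ is fixed. The function $Q\ge0$ is any continuous function vanishing at infinity and at the zeros of $\Phi$, and we call it regular if (6) and (7) hold.

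**Lemma 1.** *(a) If $\ker T=\mathbb C\Phi$ and $Q\ne0$, then $\epsilon Q$ is regular for small $\epsilon>0$.*

*(b) If $Q$ is regular, then $\ker T=\mathbb C\Phi$, and every non-zero $Q'$ with $0\le Q'\le Q$ is regular.*

*Proof.* (a) Split the real orthogonal complement of $i\Phi$ as $\mathbb R\Phi\oplus(\mathbb C\Phi)^\perp$. The second diagonal block of $T-\epsilon M_Q$ is invertible, and its Schur complement is a positive multiple of $-\epsilon\int Q|\Phi|^2+O(\epsilon^2)$. This proves (7) and shows that the kernel is $\mathbb R\,i\Phi$. We have $t_{2m+2}\le1$ by monotonicity and $t_{2m+3}>1$ by continuity, so (6) follows.

(b) Monotonicity gives $t_{2m+3}(W+M_{Q'})>1$, also for $Q'=0$. Hence $\ker T=\mathbb C\Phi$. By (a), $t_{2m+1}(W+M_{Q'})\le t_{2m+1}(W+\epsilon M_{Q'})<1$, which proves (6). Along the segment from $Q'$ to $Q$, the derivative of $\langle L^{-1}\Phi,\Phi\rangle$ is $\langle M_{Q-Q'}L^{-1}\Phi,L^{-1}\Phi\rangle\ge0$. So (7) holds for $Q'$. ∎

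### B. Reduced forms

A bounded Hermitian form $q$ on a Hilbert space is *positive* if $q(\phi)>0$ for $\phi\neq0$, and *coercive* if $q\ge c\|\cdot\|^2$ with $c>0$. It is *essentially positive* if it is coercive up to a compact form. We write $\operatorname{neg}q$ for the negative spectral subspace of its representing operator.

A *splitting* of a form $q$ on $H^1$ is a decomposition $H^1=\mathcal N\oplus\mathcal M$ into closed subspaces, with $-q$ coercive on $\mathcal N$ and $q$ coercive on $\mathcal M$. A form with a splitting is invertible, and an invertible Schrödinger operator has a spectral splitting.

Whenever $-q$ is coercive on $\mathcal N$, we define the *reduced form* on $H^1/\mathcal N$ by

$$\hat q(\phi)=\max_{\nu\in\mathcal N}q(\phi+\nu).$$

Equivalently, it is the restriction of $q$ to the $q$-orthogonal complement of $\mathcal N$. Thus $q$ and $\hat q$ have the same null space.

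**Lemma 2.** *(a) Let $q$ be essentially positive, and let $q'\ge0$ be bounded. If $q$ is positive on the null space of $q'$, then $q+\tau q'$ is coercive for large $\tau$.*

*(b) Let $W_0\le W_1$ be potentials, and let $q_j$ be the form of $H-\lambda-W_j$. Reduce by the negative part of a $P$-invariant splitting of $q_0$. Then $\hat q_1$ is essentially positive, and $\rho(W_1)\cong\rho(W_0)\oplus\operatorname{neg}\hat q_1$.*

*Proof.* Part (a) is classical [16]. If it failed, there would be unit vectors with $q(\phi_j)+jq'(\phi_j)\le1/j$. Both forms are weakly lower semicontinuous, so a weak limit $\phi$ has $q'(\phi)=0$ and $q(\phi)\le0$. Hence $\phi=0$. The compact part of $q$ then tends to zero along the subsequence, which gives the contradiction $\liminf q(\phi_j)>0$.

For (b), identify the quotient with $\mathcal M$. Then $\hat q_1\ge q_1|_{\mathcal M}$, which is essentially positive. On the segment from $W_0$ to $W_1$ the operator has a kernel at only finitely many points, since $W_1-W_0$ is a compact form. The crossing values and the eigenvalues of the reduced form are continuous and non-increasing along the segment. So $\rho$ and $\operatorname{neg}\hat q$ are constant between these points, and both gain the kernel just after each one. Initially $\operatorname{neg}\hat q_0=0$. ∎

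## III. Mode adiabatic evolution of solitons

Following [2], we regard a mode adiabatic evolution as a continuous path of regular solitons, along which the medium and $f$ may vary. We impose no bound on the soliton potential along the path. We shall compare three spaces:

- $\mathcal S_{\chi,\rho}$ consists of the regular solitons with invariants $\chi$ and $\rho$.
- $\mathcal D_\rho$ consists of the pairs of a medium and a potential with $\rho(W)\cong\rho$.
- $\mathcal C_{\chi,\rho}$ consists of the points of $\mathcal D_\rho$ together with a non-zero $\Phi\in X$ of character $\chi$ that spans $\ker T$.

By Lemma 1(b) there are forgetful maps $\mathcal S_{\chi,\rho}\to\mathcal C_{\chi,\rho}\to\mathcal D_\rho$.

**Theorem 1.** *If $\chi$ is trivial on reflections, the maps $\mathcal C_{\chi,\rho}\to\mathcal D_\rho$ and $\mathcal S_{\chi,\rho}\to\mathcal D_\rho$ are weak homotopy equivalences.*

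We verify the usual lifting criterion. Let $D$ be a closed disc of any dimension, possibly a point. Take a family in $\mathcal D_\rho$ indexed by $y\in D$, with a lift over $\partial D$. We must extend the lift over $D$, after a homotopy of the family that is fixed on $\partial D$. Parts A–D do this for $\mathcal C_{\chi,\rho}$, and part E for $\mathcal S_{\chi,\rho}$.

### A. Changing the medium in small balls

Let $q_{y,t}$ be the form of $H_y-\lambda_y-tW_y$. By compactness there are $t_-<1<t_+$ with

$$t_{2m}(W_y)<t_-\ \text{ on } D,\qquad t_+<t_{2m+3}(W_y)\ \text{ on }\partial D .$$

Let $\mathcal N^0_y$ be the negative spectral subspace of $H_y-\lambda_y-t_-W_y$. For $y\in\partial D$, the form $-q_{y,t_+}$ is coercive on $\mathcal N_y^0\oplus\mathbb C\Phi_y$. This follows from $W_y\Phi_y\ne0$ and

$$q_{y,t_+}(\nu+c\Phi_y)=q_{y,1}(\nu)-(t_+-1)\int W_y|\nu+c\Phi_y|^2 .$$

Let $B$ be a small open ball centred at the origin. Points have zero capacity for $d\ge2$. Hence there is a smooth $\Gamma$-invariant $\theta$, vanishing on $\Gamma B$, such that $1-\theta$ is a sum of disjoint bumps whose $H^1$ norms tend to zero with the radius of $B$.

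Suppose $u$ lies in a bounded spectral subspace of one of our Schrödinger operators $\mathcal T$. Iterated interior estimates bound its $C^1$ norm near each point of $\Gamma 0$ by local $L^2$ norms of finitely many $\mathcal T^ju$. Summing the squares gives, uniformly in $y$,

$$\|(1-\theta)u\|_{H^1}\le o(1)\,\|u\|_{L^2}.\tag{8}$$

Consider the spectral splittings of $H_y-E_y$ (omitted if there is a boundary), $H_y-\lambda_y$ and $H_y-\lambda_y-t_-W_y$. By (8) we can fix $B$ so small that they remain splittings when their negative parts are multiplied by $\theta$. We also arrange that $-q_{y,t_+}$ is coercive on $\theta(\mathcal N_y^0\oplus\mathbb C\Phi_y)$. Fix $\eta>0$ smaller than the coercivity constants of the first two forms on their positive parts.

From now on we reduce by $\mathcal N_y=\theta\mathcal N^0_y$. The spaces $\mathcal V_y=H^1/\mathcal N_y$ vary continuously with $y$, and their elements have well-defined restrictions to $\Gamma B$. Let $\mathcal V_y'$ consist of those vanishing on $\Gamma B\setminus B$, and $\mathcal V_y''$ of those vanishing on $\Gamma B$. By Lemma 2(b), $\hat q_{y,t}$ is essentially positive for $t\ge t_-$, and the following hold.

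- **(F1)** For all $y$, $\hat q_{y,1}\ge0$. By unique continuation it is positive on $\mathcal V''_y$.
- **(F2)** For $y\in\partial D$, $\hat q_{y,t_+}$ is non-degenerate of complex index one, and negative at $\theta\Phi_y$.

Fix a continuous radial $\beta\geq0$ that is positive exactly on $B$. We identify a function such as $\beta$ with the form $\int\beta|\phi|^2$. A *local form* is

$$k(\phi)=\int_B\big(-2a\cdot\operatorname{Im}(\bar\phi\nabla\phi)+u|\phi|^2\big),$$

where $a\in C^1_c(B)$ and $u$ are real and $P$-invariant, $u$ is continuous, and $|u|\le C\beta$. Let $k^\Gamma$ be the sum of its copies on the balls of $\Gamma B$, and put $\beta'=\beta^\Gamma-\beta$. Then $H+k^\Gamma$ is again a $\Gamma$-invariant operator of the type in (1), with vector potential $A+a^\Gamma$.

An *insertion* is a pair $(k,w)$, where $k$ is a local form with $k^\Gamma\ge-\eta\|\cdot\|_{H^1}^2$ and $w\le C\beta$ is a potential. It replaces $(H,W)$ by $(H+k^\Gamma,W+w)$. The result is again a medium, because $k^\Gamma$ vanishes on the negative parts of our splittings and leaves the positive parts coercive.

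An insertion adds $\kappa=k^\Gamma-w$ to each reduced form, and we denote it by $\kappa$. Insertions form a convex set that does not depend on $y$. The next lemma removes the effect of the periodic copies.

**Lemma 3.** *Let $k$ be a local form, $w\leq C\beta$ a potential, $t\ge t_-$, and $\mathcal U\subset\mathcal V_y$ a closed subspace. Suppose $\hat q_{y,t}+k-w$ is positive on $\mathcal U\cap\mathcal V_y'$. Then for all large $\tau$, the pair $(k+\tau\beta,w+\tau\beta)$ is an insertion $\kappa$, the form $\hat q_{y,t}+\kappa$ is coercive on $\mathcal U$, and $\kappa=k-w$ on $\mathcal V'_y$.*

*Proof.* For each $\epsilon>0$ we have $k\ge-\epsilon\int_B|\nabla\phi|^2-C_\epsilon\beta$. Hence the pair is an insertion for large $\tau$. The form $k-w$ is compact, so the same bound on the other balls shows that $\hat q_{y,t}+k^\Gamma-w+\tau_0\beta'$ is essentially positive for some $\tau_0$. Apply Lemma 2(a) on $\mathcal U$ with $q'=\beta'$. ∎

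### B. From inequalities to bound states

A *marking* at $y$ is a triple $(t,\kappa,\psi)$, where $t\ge1$, $\kappa$ is an insertion, and $\psi\in\mathcal V_y$ is non-zero of character $\chi$. We require that $p=\hat q_{y,t}+\kappa$ be coercive on some closed hyperplane and that $p(\psi)\le0$. For $y\in\partial D$, the triple $(1,0,\Phi_y)$ is a marking.

The non-positive spectral subspace of such a $p$ is a $P$-invariant line $\Lambda$. Every non-zero vector with $p\le0$ has a non-zero component along $\Lambda$. Those with a prescribed component form a convex set.

**Lemma 4.** *A continuous family of markings over $D$, equal to $(1,0,\Phi_y)$ on $\partial D$, solves the lifting problem for $\mathcal C_{\chi,\rho}$.*

*Proof.* Consider the increasing family

$$p_\sigma=\hat q_{y,\max(1,t-\sigma)}+\kappa+\sigma\beta^\Gamma,\qquad\sigma\ge0.\tag{9}$$

It is coercive for large $\sigma$, by (F1) and Lemma 2(a). A non-zero null vector solves a Schrödinger equation, so it cannot vanish on $B$. Therefore $p_\sigma\geq0$ implies that $p_{\sigma'}$ is coercive for all $\sigma'>\sigma$. There is thus exactly one $\sigma_y\ge0$ at which $p_\sigma$ is non-negative and degenerate, and it depends continuously on $y$.

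The null space at $\sigma_y$ is a $P$-invariant line on which $p\le0$. Both this line and $\mathbb C\psi$ project isomorphically onto $\Lambda$, so the line has character $\chi$. Choose the null vector with the same component along $\Lambda$ as $\psi$. This gives a family of simple bound states, continuous in $X$ by elliptic regularity and unchanged on $\partial D$.

It remains to join the new media and potentials to the old ones inside $\mathcal D_\rho$. First lower the coefficient of $W_y$ to $1$, and then scale the insertion $\kappa+\sigma_y\beta^\Gamma$ to zero. The form stays negative on $\mathcal N_y$. The reduced form stays non-negative and essentially positive, by monotonicity and then by convexity.

Let $\tilde W$ be the potential at any stage. Null vectors are not annihilated by $\tilde W$, because $\lambda$ lies in a gap. Replacing $\tilde W$ by $(1-\epsilon)\tilde W$ therefore gives a form with a splitting for all $0<\epsilon\le\epsilon_0$, with $\epsilon_0$ uniform. No crossing value enters $[1-\epsilon_0,1)$, so $\rho$ is constant. ∎

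The construction of $\sigma_y$ and of the null vector also works on $\mathcal V_y'$ when $\psi\in\mathcal V'_y$. The null vectors then solve the equation outside the other balls, which is still a connected set.

### C. Wells with a prescribed profile

The hypothesis on reflections enters only through the following lemma.

**Lemma 5.** *Let $\chi$ be trivial on reflections. Every continuous family in $H^1(B)$ of character $\chi$, indexed by $D$, can be uniformly approximated by a continuous family of polynomials of character $\chi$ whose zero sets in $\mathbb R^d$ have dimension at most $d-2$.*

*Proof.* Let $\mathcal P$ be the space of complex polynomials of character $\chi$ and degree at most $N$, with $N$ large. By density and averaging over $P$, we may assume that the family is a polynomial map $y\mapsto v_y\in\mathcal P$.

Let $O$ be the set of points whose stabilizer lies in $\ker\chi$. By hypothesis, its complement is a finite union of subspaces of codimension at least two. Put $n=\dim D+1$. If $x_1,\dots,x_n\in O$ lie in distinct orbits and $N\ge n|P|$, interpolation and averaging show that the evaluation map $\mathcal P\to\mathbb C^n$ is onto. The tuples $(v,x_1,\dots,x_n)$ of this kind with all $v(x_i)=0$ therefore form a semialgebraic set of dimension $\dim_{\mathbb R}\mathcal P+n(d-2)$.

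Let $\mathcal B$ be the semialgebraic set of $v$ whose zero set has dimension at least $d-1$. Over $\mathcal B$ the fibres have dimension at least $n(d-1)$. So $\mathcal B$ has codimension at least $n>\dim D$, and $\{v-v_y:v\in\mathcal B,\ y\in D\}$ has empty interior. For a small $v_*$ outside this set, $v_y+v_*$ is the required family. ∎

Such zero sets do not disconnect a ball or a spherical shell.

Let $\psi$ be smooth of character $\chi$. Choose a smooth positive function $\mu_\delta(s)\ge s$, with equality for $s\ge\delta$, and set

$$b_\delta=\bar\psi\nabla\psi/\mu_\delta(|\psi|^2).$$

This is a smooth $P$-invariant complex vector field. Where $|\psi|^2\ge\delta$ we have $\nabla\phi-b_\delta\phi=\psi\nabla(\phi/\psi)$. On compact sets,

$$\int|\nabla\psi-b_\delta\psi|^2\le\int_{|\psi|^2<\delta}|\nabla\psi|^2\longrightarrow0\qquad(\delta\to0).\tag{10}$$

**Lemma 6.** *Let $S\Subset B$ be a centred open ball or shell. Suppose $\psi$ vanishes outside $S$ and $\{\psi\ne0\}$ is connected. Let $\ell$ be a bounded linear functional on $L^2(S)$ with $\ell(\psi)\ne0$. Then there are $\delta>0$ and a continuous $P$-invariant $U$, equal to a positive constant outside a compact subset of $S$, such that*

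$$\mathfrak t(\phi)=\int_S\big(|\nabla\phi-b_\delta\phi|^2+U|\phi|^2\big)$$

*is negative at $\psi$ and positive on $H^1(S)\cap\ker\ell$.*

*Proof.* Use the $L^2(S)$ norm and take $\|\psi\|=1$. There is $c_0\in(0,1]$ such that $\|\phi-c\psi\|^2\ge c_0(\|\phi\|^2+|c|^2)$ for $\phi\in\ker\ell$ and $c\in\mathbb C$. Choose a continuous invariant $0\le\omega\le1$, compactly supported in $\{\psi\ne0\}$, with $\int(1-\omega)|\psi|^2\le c_0/8$. Then

$$\int_S\omega|\phi-c\psi|^2+2\int_S(1-\omega)|\phi|^2\ge c_0\|\phi\|^2\qquad(\phi\in\ker\ell).$$

Apply the Poincaré inequality to $\phi/\psi$ on a connected smooth domain that contains $\operatorname{supp}\omega$ and has compact closure in $\{\psi\ne0\}$. It gives $c_1>0$, independent of small $\delta$, with

$$\int_S|\nabla\phi-b_\delta\phi|^2\ge c_1\min_c\int_S\omega|\phi-c\psi|^2 .$$

Take $U=c_1[2(1-\omega)-c_0\omega/2]$. Then $\mathfrak t\ge\frac12c_0c_1\|\cdot\|^2$ on $\ker\ell$, while (10) gives $\mathfrak t(\psi)\le o(1)-\frac3{16}c_0c_1$. ∎

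To attach such a well to the medium, let $g$ be smooth and radial, with $0\le g\le1$ and $1-g$ compactly supported in $B$. Multiplication by $g$ fixes $\mathcal N_y$ pointwise, so it acts on $\mathcal V_y'$. For $p=\hat q_{y,t}+\sigma\beta$, define

$$p^g(\phi)=p(g\phi)+\int(1-g^2)\big(|\nabla\phi-b_\delta\phi|^2+U|\phi|^2\big).\tag{11}$$

The coefficients of $|\nabla\phi|^2$ add up to one, and the terms containing $\nabla|\phi|^2$ become scalar potentials after integration by parts. Hence $p^g-\hat q_{y,t}$ is a local form, with $a=(1-g^2)(\operatorname{Im}b_\delta-A)$.

Suppose now that $p$ is coercive on $\mathcal V'_y$, that $g$ vanishes exactly on $\bar S$, and that $\delta$ and $U$ come from Lemma 6. Then $p^g(\phi)\ge p(g\phi)+\mathfrak t(\phi)$, and $p^g(\psi)=\mathfrak t(\psi)$. If $\phi|_S=0$ and $g\phi=0$, then $\phi$ vanishes on $B$, so $\phi=g\phi=0$. Therefore

$$p^g(\psi)<0,\qquad p^g\text{ is positive on }\mathcal V'_y\cap\ker\ell.\tag{12}$$

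### D. Construction of the markings

A *frame* at $y$ is a triple $(t,\psi,\ell)$, where $t\geq1$, $\psi\in\mathcal V_y$ has character $\chi$, and $\ell$ is a bounded linear functional on $\mathcal V_y$. An insertion $\kappa$ is *adapted* to the frame if $\hat q_{y,t}+\kappa$ is negative at $\psi$ and coercive on $\ker\ell$. It then gives a marking.

Adaptedness is convex in $\kappa$, and open in $y$ and the frame. So if every frame of a compact continuous family has some adapted insertion, a partition of unity gives a continuous choice. This reduces the problem to pointwise constructions.

After a homotopy, $D$ is an inner disc surrounded by a collar on which the family is radially constant. We cross the collar in two stages, starting from $y\in\partial D$.

*Stage 1: emptying the other balls.* Apply (9) on $\mathcal V'_y$ to $(t_+,0,\theta\Phi_y)$, using (F2). We obtain $\sigma_y>0$ and a null vector $\Phi'_y\in\mathcal V'_y$ of character $\chi$. Rescale it to have the same component as $\Phi_y$ along $\operatorname{neg}\hat q_{y,t_+}\subset\mathcal V_y$. Set

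$$\ell_y(\phi)=\int_{B/2}\overline{\Phi_y'}\,\phi .$$

Unique continuation gives $\ell_y(\Phi'_y)>0$, so $p_{\sigma_y}$ is coercive on $\mathcal V'_y\cap\ker\ell_y$. Take $\sigma'_y=\sigma_y-\epsilon$ with $\epsilon$ small and uniform. Then

$$p_y':=p_{\sigma_y'}=\hat q_{y,t_y}+\sigma'_y\beta^\Gamma,\qquad t_y=\max(1,t_+-\sigma'_y),$$

is still coercive there, and it is negative at $\Phi'_y$. Follow the straight segments

$$(1,0,\Phi_y)\to(t_+,0,\Phi_y)\to(t_+,0,\Phi'_y)\to(t_y,\ \sigma'_y\beta^\Gamma+\tau\beta',\ \Phi'_y).$$

Each form on this path dominates $\hat q_{y,t_+}$ and is non-positive at the marked vector. So this is a path of markings. By Lemma 2(a) and compactness, the last insertion is adapted to $(t_y,\Phi'_y,\ell_y)$ for one large $\tau$.

*Stage 2: moving the state into $B$.* Choose a radial $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$, equal to $1$ on $B/2$ and positive exactly on a ball $S$. Choose a radial $\zeta_1\in C^\infty_c(B)$ equal to $1$ near $\bar S$.

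Extend the family $\Phi'_y|_B$ continuously over the inner disc, keeping the character $\chi$, and approximate it by polynomials $v_y$ as in Lemma 5. For boundary $y$, put

$$\psi_y=\Phi'_y+\zeta_1(v_y-\Phi'_y).$$

If the approximation is close, $p'_y$ is negative on the segment from $\Phi'_y$ to $\psi_y$, and $\operatorname{Re}\ell_y(v_y)>0$. Move along this segment, keeping the insertion. Then follow the frames

$$(t_y,\psi_{y,s},\ell_y),\qquad\psi_{y,s}=(s+(1-s)\zeta)\psi_y,$$

with $s$ going from $1$ to $0$. Finally move linearly to the frame

$$\Big(1,\ \zeta v_y,\ \phi\mapsto\int_{B/2}\bar v_y\phi\Big),$$

which is defined over the whole inner disc. We check that each of these frames has an adapted insertion.

For $s>0$, use (11) with $p=p'_y|_{\mathcal V_y'}$, $g=s/(s+(1-s)\zeta)$ and $U=0$. Build $b_\delta$ from $\psi_{y,s}$, which is smooth near $\bar S$. Since $g\psi_{y,s}=s\psi_y$, (10) gives

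$$p^g(\psi_{y,s})=s^2p'_y(\psi_y)+o(1)<0 .$$

Since $\ell_y(g\phi)=s\,\ell_y(\phi)$, we have $p^g(\phi)\ge p'_y(g\phi)>0$ for non-zero $\phi\in\mathcal V'_y\cap\ker\ell_y$. Lemma 3 supplies the insertion.

In all the remaining frames the vector is $\zeta v_y$. Its non-vanishing set is connected, and the functional does not annihilate it. Moreover $\hat q_{y,t}$ is positive on $\mathcal V''_y$. On the collar this follows from $t\le t_y$ and $\mathcal V''_y\subset\mathcal V'_y\cap\ker\ell_y$, and on the inner disc it is (F1). By Lemma 2(a), $\hat q_{y,t}+\sigma\beta$ is coercive on $\mathcal V'_y$ for large $\sigma$. Now (12) and Lemma 3 supply the insertion.

A partition of unity gives continuous adapted insertions. At $s=1$ we join them linearly to the insertion of Stage 1. Lemma 4 now proves Theorem 1 for $\mathcal C_{\chi,\rho}$.

### E. Restoring the non-linearity

Suppose the boundary lift consists of regular solitons with non-linearities $f_y$. Extend it over $D$ in $\mathcal C_{\chi,\rho}$, and again make the family radially constant on a collar. Let $\xi:D\to[0,1]$ be continuous, equal to $0$ on $\partial D$ and $1$ off the collar. Set

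$$F_y(x,s)=(1-\xi)f_y(x,s)+\xi\,W_y(x)\big[1+\epsilon(s-|\Phi_y(x)|^2)\big].$$

Then $\Phi_y$ solves the stationary equation for $F_y$, with

$$Q=(1-\xi)Q_y+2\xi\epsilon W_y|\Phi_y|^2\neq0 .$$

For small $\epsilon$ this $Q$ is regular. Off the collar, use Lemma 1(a). On the collar, $Q$ is dominated by $Q_y+2\epsilon W_y|\Phi_y|^2$, which is regular by openness, so Lemma 1(b) applies. Openness, Lemma 1(b) and compactness make $\epsilon$ uniform.

The only remaining defect is that $w_y=F_y(\cdot,0)$ may be non-zero. For small $\epsilon$ it is a potential, and it vanishes for $y\in\partial D$. Hence

$$f_y^\delta(x,s)=F_y(x,s)-w_y(x)\frac{\delta}{s+\delta},\qquad\delta>0,$$

is an allowed non-linearity that equals $f_y$ on $\partial D$. We solve

$$\big(H_y-\lambda_y-f_y^\delta(x,|\phi|^2)\big)\phi+\langle i\Phi_y,\phi\rangle\, i\Phi_y=0\tag{13}$$

for $\phi\in X$ of character $\chi$, with the left side in $L^2\cap L^r$. With $F_y$ in place of $f^\delta_y$, the left side is a $C^1$ map vanishing at $\Phi_y$. Its derivative there is invertible, by (6) and elliptic regularity.

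The additional term is $\omega\phi$, where $\omega=w_y\delta/(|\phi|^2+\delta)$. Its derivative in $\phi$ is bounded pointwise by $3\omega$. Let $\delta\to0$, $y\to y_0$ and $\phi\to\Phi_{y_0}$ in $X$. Then $\omega$ is bounded and uniformly small at infinity. It tends to zero almost everywhere, because $\Phi_{y_0}\ne0$ almost everywhere. By the Sobolev inequalities, $\omega$ tends to zero in norm, both as a map $X\to L^2\cap L^r$ and as a form on $H^1$.

The contraction principle therefore applies uniformly in $y$. For small $\delta$ it gives solutions $\Phi^\delta_y$ of (13), continuous in $y$, equal to $\Phi_y$ on $\partial D$, and tending uniformly to $\Phi_y$. Pairing (13) with $i\phi$ gives $\langle\Phi_y,\phi\rangle\langle i\Phi_y,\phi\rangle=0$. The first factor is non-zero, so the last term of (13) vanishes and $\Phi_y^\delta$ is a soliton.

The associated $W_y^\delta$ and $M_Q$ converge as forms on $H^1$. Hence these solitons are regular, with representation $\rho$. Finally, join $W^\delta_y$ to $W_y$ linearly, and multiply each intermediate potential $W'$ by $\min(1,t_{2m+1}(W'))$. This is a homotopy in $\mathcal D_\rho$ fixed on $\partial D$, and Theorem 1 is proved. ∎

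## IV. Point group and time-reversal symmetries

### A. Drift stable solitons

We first identify the cohomology class in (2). The operator $L$ commutes with the action $\gamma\mapsto\chi(\gamma)^{-1}\gamma$, which fixes $\Phi$. For a drift stable soliton, this action preserves the negative eigenvector $e$ of $L$ up to sign. Since $\langle L\Phi,\Phi\rangle=-\int Q|\Phi|^2<0$, we have $\langle e,\Phi\rangle\ne0$, so the sign is always $+$. Thus the class of the line $\mathbb Ce$ in $H^2(BP;\mathbb Z)$ is the character $\chi$ of the soliton.

**Theorem 2.** *The character of a drift stable soliton is trivial on reflections. The map sending a soliton to $\big((A,V,E),\chi,\mathbb C\Phi\big)$ gives the weak homotopy equivalence (3), with or without a boundary.*

*In particular, two drift stable solitons are joined by a mode adiabatic evolution if and only if they have the same character and their linear parts lie in the same path component of $\mathrm{Gap}$. Every component occurs with every character of $P/P_r$.*

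*Proof.* For a drift stable soliton, $T\ge0$ and $\ker T=\mathbb C\Phi$. Suppose $\chi=-1$ on a reflection. Then $\Phi$ vanishes on the mirror. Its restriction to one side, extended by zero, is a non-zero element of $H^1$ on which the form of $T$ vanishes. It therefore lies in $\ker T$, although it is not a multiple of $\Phi$. This contradiction is the classical nodal domain argument.

Now let $\chi$ be trivial on reflections. Scaling $W$ to zero retracts $\mathcal D_0$ onto $\mathcal G$, so Theorem 1 gives $\mathcal S_{\chi,0}\simeq\mathcal G$. The unit sphere $\mathbb S$ of $L^2$ is contractible. Hence the map $\mathcal S_{\chi,0}\to\mathcal G\times\mathbb S$ that also records $\Phi/\|\Phi\|$ is a weak equivalence of total spaces of principal $U(1)$-bundles. The long exact homotopy sequences give

$$\mathcal S_{\chi,0}/U(1)\simeq\mathcal G\times\mathbb{CP}^\infty ,\tag{14}$$

with the projective space of $L^2$ as a model of $\mathbb{CP}^\infty$. The media with $\lambda<\inf\operatorname{spec}H$ form a union of components of $\mathcal G$. On these, forgetting $\lambda$ is a homotopy equivalence onto $\mathrm{Gap}$. ∎

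What survives under time-reversal symmetry, that is, when $A=0$ throughout? The ground state of $T$ is then positive up to a phase, so $\chi=1$.

For any point of $\mathcal D_0$ with $\lambda$ below the spectrum, there is a unique $\mu\ge0$ for which $T-\mu\beta$ has ground state energy zero. This $\mu$ is continuous, and it vanishes if $T$ already has a kernel. The positive ground states, with any normalization extending the boundary one, solve the linear lifting problem. Part E changes neither $A$ nor the reality of $\Phi$.

Hence the time-reversal symmetric drift stable solitons, modulo phase, are weakly equivalent to the gapped linear systems with $A=0$. Both extra factors in (3) are magnetic effects.

### B. Gap solitons and excited solitons

Let $R^+(P)$ be the set of isomorphism classes of finite-dimensional complex representations of $P$.

**Theorem 3.** *Let $P$ be abelian and contain no reflections. With or without a boundary, the class of the medium, the character and the representation (5) give a bijection*

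$$\pi_0\{\text{regular solitons}\}\ \cong\ \pi_0\mathcal G\times H^2(BP;\mathbb Z)\times R^+(P).\tag{15}$$

*Proof.* By Theorem 1, it suffices to show that $\pi_0\mathcal D_\rho\to\pi_0\mathcal G$ is bijective. Call a potential *non-critical* if $T$ is invertible. Every class has such a representative, obtained by scaling $W$ down slightly.

*Adding a character.* Represent a class in $\pi_0\mathcal D_\rho$ by a point of $\mathcal C_{\chi,\rho}$, and replace $W$ by $(1+\epsilon)W$. By Theorem 1 this defines a map

$$\alpha_\chi:\pi_0\mathcal D_\rho\to\pi_0\mathcal D_{\rho\oplus\chi}$$

that preserves the class of the medium. For non-critical potentials in a common medium,

$$W_0\le W_1\ \text{ and }\ \rho(W_1)\cong\rho(W_0)\oplus\chi\quad\Longrightarrow\quad[W_1]=\alpha_\chi[W_0].\tag{16}$$

Indeed, the segment between them has exactly one critical point, with kernel $\chi$. The part up to that point lies in $\mathcal D_{\rho(W_0)}$. The rest, multiplied by $1+\epsilon$, lies in $\mathcal D_{\rho(W_1)}$.

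*The maps commute.* Apply Sec. III A to a single non-critical $W$, dropping the index $y$. Then $\hat q_1$ is coercive. Take shells $S_1,S_2\Subset B$ with disjoint closures. Let $\psi_j$ be a polynomial of character $\chi_j$ from Lemma 5, multiplied by a smooth radial function that is non-zero exactly on $S_j$. Put $\ell_j(\phi)=\int\bar\psi_j\phi$.

Lemma 6 gives a well $(b_j,U_j)$ in each shell. Choose potentials $w_j$, compactly supported in $S_j$, with $U_j+w_j>0$. Use (11) with $p=\hat q_1$, with $g$ vanishing exactly on $\bar S_1\cup\bar S_2$, and with the field $b_1+b_2$. Take $U$ positive and equal to $U_j+w_j$ on $S_j$. Let $k$ be the resulting local form.

For $J\subset\{1,2\}$, the argument for (12) shows that $\hat q_1+k-\sum_Jw_j$ is negative definite on the span of the $\psi_j$ with $j\in J$. It also shows that this form is positive on $\mathcal V'\cap\bigcap_J\ker\ell_j$. Lemma 3, with a common $\tau$, gives one medium and four non-critical potentials

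$$W_J=W+\tau\beta+\sum_{j\in J}w_j .$$

Scaling the insertion keeps the reduced form coercive when $J=\emptyset$, so $[W_\emptyset]=[W]$. Lemma 2(b) gives $\rho(W_J)\cong\rho(W)\oplus\bigoplus_J\chi_j$. By (16),

$$\alpha_{\chi_1}\alpha_{\chi_2}[W]=[W_{\{1,2\}}]=\alpha_{\chi_2}\alpha_{\chi_1}[W].$$

*Every class with $m\ge1$ is in the image of some $\alpha_\chi$.* Let $W$ be non-critical. This time carry out Sec. III A with $t_-=0$. Then $\hat q_0$ is coercive, and $\hat q_1$ is non-degenerate of index $m$.

The same holds on $\mathcal V'$ if $B$ is small enough. To see this, apply Lemma 2(b) before cutting off. It gives an $m$-dimensional space $Z_0$ such that $-q_1$ is coercive on $\mathcal N^0\oplus Z_0$. By density we may take $Z_0\subset C_c^\infty$. For small $B$, (8) then shows that $\hat q_1$ is negative definite on $\theta Z_0\subset\mathcal V'$.

Thus $\hat q_t|_{\mathcal V'}$ degenerates at $m$ values of $t\in(0,1)$, counted with multiplicity. We claim that an arbitrarily small local form $k$ makes these values simple.

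Suppose a null space $Z$ has dimension at least two. The form $W$ is positive on $Z$, since $\hat q_0$ is non-degenerate. As $P$ is abelian, $Z$ contains independent $u,v$ that each transform by a character, so their densities and currents are $P$-invariant. Normalize them by $\int W|u|^2=\int W|v|^2$.

If $k(u)=k(v)$ for all local forms, then $|u|=|v|$ and $\operatorname{Im}(\bar u\nabla u)=\operatorname{Im}(\bar v\nabla v)$ on $B$. So $u/v$ is constant on some open set, contradicting unique continuation. Hence some $k|_Z$ is not proportional to $W|_Z$. The first-order shifts of the multiple crossing value are the eigenvalues of $k|_Z$ relative to $W|_Z$, so a small multiple of $k$ splits it. Finitely many repetitions prove the claim.

There is now $t'\in(0,1)$ at which $\hat q_{t'}+k$ is non-degenerate of index $m-1$ on $\mathcal V'$. Apply Lemma 3 with $\mathcal U$ the orthogonal complement of its negative subspace. For large $\tau$ and $\kappa=k^\Gamma+\tau\beta'$, the form $\hat q_{t'}+\kappa$ is non-degenerate of index $m-1$ on $\mathcal V$.

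Since $k$ is small and $\beta'\geq0$ vanishes on $\mathcal V'$, the form $\hat q_0+\kappa$ is coercive, and $\hat q_1+s\kappa$ is non-degenerate of index $m$ for $0\le s\le1$. So $W+\tau\beta$, in the new medium, represents $[W]$. By Lemma 2(b) and (16), this class equals $\alpha_\chi[t'W+\tau\beta]$ for some $\chi$.

*Conclusion.* Write $\rho=\chi_1\oplus\dots\oplus\chi_m$. By induction and commutativity, $\alpha_{\chi_1}\cdots\alpha_{\chi_m}:\pi_0\mathcal D_0\to\pi_0\mathcal D_\rho$ is onto. Its composite with $\pi_0\mathcal D_\rho\to\pi_0\mathcal G$ is the bijection $\pi_0\mathcal D_0\cong\pi_0\mathcal G$. Hence both maps are bijective. ∎

In the plane, every finite group without reflections is cyclic. A mirror reverses the Chern number, so Theorem 3 applies to every planar medium with non-zero Chern number. Table I lists some examples.

| $d$ | Boundary | $P$ | $H^2(BP;\mathbb Z)$ | Drift stable | Regular |
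|---|---|---|---|---|---|
| $\ge2$ | y/n | trivial | $0$ | $0$ | $\mathbb N$ |
| 2 | n | $C_n$ | $\mathbb Z_n$ | $\mathbb Z_n$ | $\mathbb Z_n\times\mathbb N^n$ |
| 2, 3 | y/n | one mirror | $\mathbb Z_2$ | $0$ | – |
| 2 | n | $4mm$ | $\mathbb Z_2^2$ | $0$ | – |
| 3 | y/n | $C_n$ | $\mathbb Z_n$ | $\mathbb Z_n$ | $\mathbb Z_n\times\mathbb N^n$ |
| 3 | n | inversion | $\mathbb Z_2$ | $\mathbb Z_2$ | $\mathbb Z_2\times\mathbb N^2$ |
| 3 | n | $T_h$ | $\mathbb Z_6$ | $\mathbb Z_3$ | – |

**Table I.** Classes of solitons over each linear phase. The fourth column is the group proposed in [2], and the last two are the exact answers of Theorems 2 and 3. Here $\mathbb N=\{0,1,\dots\}$, and a dash marks a case outside Theorem 3.

## V. Families of solitons and global classes

Does a family of solitons carry more information than its members? For a fixed equation (1), a connected family of regular solitons does not. By (6) and the implicit function theorem, $\lambda$ is a local coordinate on the regular solitons modulo phase. Each component is therefore an interval.

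Global classes appear once the equation varies. Let $Y$ be a connected finite CW complex of control parameters, and write $[Y,\cdot\,]$ for homotopy classes of maps. By Theorem 2, the families of drift stable solitons over $Y$, modulo phase, are classified exactly by

$$[Y,\mathrm{Gap}]\times H^2(B(P/P_r);\mathbb Z)\times H^2(Y;\mathbb Z).\tag{17}$$

The last entry is the Berry class, the first Chern class of the line bundle $\mathbb C\Phi$. Thus (17) determines which part of the equivariant group $H^2_P(Y;\mathbb Z)=H^2(BP;\mathbb Z)\oplus H^2(Y;\mathbb Z)$ is realized, and shows that there are no further invariants.

For example, spheres of stable solitons exist with every integer Berry class, even when the sphere of linear systems is null-homotopic. By (14), formula (17) also holds for gap solitons with $\rho=0$ and $\chi$ trivial on reflections, with $\mathcal G$ in place of $\mathrm{Gap}$.

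## VI. Summary and conclusions

We have determined the weak homotopy type of the space of drift stable solitons of the focusing NLS/GP equation in terms of the space of gapped linear systems. The result holds for every point group, in every dimension $d\ge2$, at any amplitude, and with or without a boundary. It turns the labels (2) into a complete classification and shows that reflections are the only obstruction to realizing a character. For abelian point groups without reflections, we have also classified all regular gap solitons and excited solitons.

These results have three limits. Our deformations use position-dependent non-linearities, so restricting to a fixed Kerr term could give a finer classification. Regularity does not exclude oscillatory instabilities in a finite gap or when $\rho\neq0$, and (15) does not classify deformations that must avoid them; in particular, $\rho$ is not the representation on neutral modes considered in [2]. For point groups outside Theorem 3, Theorem 1 reduces the case $\rho\ne0$ to the linear spaces $\mathcal D_\rho$, which we have not computed, and mirror-odd gap and excited solitons remain unclassified.
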